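\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title[Waves on networks with switching damping]{A direct proof of the stability criterion for wave propagation on networks with switching damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short and self-contained proof of a theorem of Chitour, Mazanti, and Sigalotti: a network of strings whose boundary damping switches arbitrarily in a bounded set is exponentially stable exactly when it is a tree with a single undamped exterior vertex and the damping at the other ones stays away from zero. Sufficiency follows from a weighted inequality between the waves entering and leaving the edges at one instant. Necessity follows from a telescoping identity along a path, tested against a sine. Both arguments treat all edge lengths and all $L^p$ norms, $1 \leq p \leq +\infty$, at once, and the first one gives an explicit decay rate.
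\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The decay of waves on a network of strings depends on the shape of the network, on the position of the dampers and, in general, on the arithmetic of the lengths \cite{Ammari2004, Dager2006, Lagnese1994}. When the dampers vary in time, as in \cite{Gugat2010}, spectral methods no longer apply directly. Chitour, Mazanti, and Sigalotti \cite{Chitour2016} nevertheless characterized exponential stability under arbitrary switching in a bounded set. It holds, in one or equivalently in every $L^p$ norm, if and only if the graph is a tree, only one exterior vertex is undamped, and the damping at the others has a positive lower bound.

In this paper, we prove this criterion (Theorem \ref{TheoMain}) using only d'Alembert's formula, elementary inequalities, and the pigeonhole principle.

The proof in \cite{Chitour2016} goes through a representation formula for non-autonomous difference equations, a generalization of the Hale--Silkowski criterion, and a transfer of these results to invariant subspaces of transport systems. This theory, whose interest goes beyond the wave equation, shows that stability is unaffected by a change of $p$ or by suitable changes of the lengths. Necessity is then checked for integer lengths, and sufficiency is deduced for $p = 2$ from an observability inequality on trees, obtained as in \cite{Dager2006, Schmidt1992}. Baratchart, Fueyo, Lebeau, and Pomet \cite{Baratchart2021} later simplified the passage from $L^2$ to $L^p$ for difference equations. They applied it to networks which are strictly dissipative at every vertex, an assumption that fails here at interior and undamped vertices. For time-independent problems, the classical tools are the propagation of observability from the leaves of a tree to its root and, in the negative direction, quasimodes built by Diophantine approximation; see \cite{Dager2006} and, for internal control and damping, \cite{Ammari2025}.

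Our argument needs no representation formula, observability inequality, or comparison between different lengths or exponents. Let $f_a(t)$ be the wave which enters an oriented edge $a$, of length $L_a$, at time $t$. On a tree damped as above, we write down weights $w_a > 0$ and $\theta < 1$ such that
\begin{equation}
\label{IntroContraction}
\sum_a w_a \abs{f_a(t)}^2 \leq \theta^2 \sum_a w_a \abs{f_a(t - L_a)}^2, \qquad t \geq 0.
\end{equation}
A single summation of \eqref{IntroContraction} over the lattice of delays bounds $f$ pointwise by a geometric series of translates of the initial condition, which gives decay in every $L^p$. Conversely, the increments of the velocity along a cycle, or along a path with fixed ends, add up to zero. Integrating this identity against a sine for which all the lengths are almost periods shows that the waves cannot be bounded in $L^1(\mathbb R_+)$ uniformly over initial conditions of unit size. A weakly damped end only adds a small error term.

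Several ingredients have known antecedents. Inequality \eqref{IntroContraction} is a dissipativity condition up to diagonal scaling, of the kind introduced in \cite{Coron2008} and studied through delay equations in \cite{Coron2015}. Our weights are a discrete form of the multiplier method, and the estimate we use at a junction is the one that carries observability across it in \cite{Ammari2025, Dager2006, Schmidt1992}. For linear difference equations, the fact that \eqref{IntroContraction} implies decay in every $L^p$ can also be obtained from \cite{Baratchart2021, Chitour2016}; what we contribute is its direct proof in Lemma \ref{LemmLattice}. The telescoping identity is equivalent to the relation $R M(t) = R$, used in \cite[Section 5.2]{Chitour2016} for well-posedness, and the frequency of the sine is chosen as for the quasimodes mentioned above. Combining the two is what allows us to prove necessity without changing the lengths or constructing approximate solutions.

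The paper is organized as follows. Section \ref{SecNotations} describes the model and Section \ref{SecDiff} contains the summation lemma. In Section \ref{SecWave}, we define and construct solutions, and then prove the stability criterion.

\section{Notations and definitions}
\label{SecNotations}

We write $\mathbb N = \{0, 1, 2, \dotsc\}$, $\mathbb R_+ = [0, +\infty)$, $\mathbb R_+^\ast = (0, +\infty)$, and $\llbracket m, n \rrbracket = [m, n] \cap \mathbb Z$. The Euclidean norm is $\abs{\cdot}$, and $\abs{\mathbf n}_1$ is the sum of the entries of $\mathbf n \in \mathbb N^m$. The extreme entries of a real vector $L$ are $L_{\min}$ and $L_{\max}$.

The setting is that of \cite[Section 5]{Chitour2016}. A \emph{network} $(\mathcal G, L)$ consists of a finite connected graph $\mathcal G = (\mathcal V, \mathcal E)$, without loops or multiple edges, and of lengths $L_j > 0$ for $j \in \mathcal E = \llbracket 1, N \rrbracket$. The edge $j$ is identified with $[0, L_j]$. Let $\mathcal E_q$ be the set of edges at a vertex $q$ and $n_q$ its cardinality. The vertices with $n_q \geq 2$ are \emph{interior} and form the set $\mathcal V_{\mathrm{int}}$. The others are \emph{exterior}, and are split into two nonempty sets $\mathcal V_{\mathrm u}$ (\emph{undamped}) and $\mathcal V_{\mathrm d}$ (\emph{damped}). We set $d = \#\mathcal V_{\mathrm d}$.

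Given a measurable \emph{damping} $\eta = (\eta_q)_{q \in \mathcal V_{\mathrm d}}: \mathbb R \to (\mathbb R_+)^d$, we study
\begin{equation}
\label{SystWave}
\Sigma(\mathcal G, L, \eta): \quad
\left\{
\begin{aligned}
& \partial_t^2 u_j = \partial_x^2 u_j, & & j \in \mathcal E, \\
& u_j(t, q) = u_k(t, q), & & q \in \mathcal V,\; j, k \in \mathcal E_q, \\
& \textstyle\sum_{j \in \mathcal E_q} \partial_n u_j(t, q) = 0, & & q \in \mathcal V_{\mathrm{int}}, \\
& \partial_t u_j(t, q) = -\eta_q(t) \partial_n u_j(t, q), & & q \in \mathcal V_{\mathrm d},\; j \in \mathcal E_q, \\
& u_j(t, q) = 0, & & q \in \mathcal V_{\mathrm u},\; j \in \mathcal E_q,
\end{aligned}
\right.
\end{equation}
where $\partial_n$ is the derivative pointing out of the edge. By convention, $\eta_q = 0$ for $q \in \mathcal V_{\mathrm u}$.

For $p \in [1, +\infty]$, the state $U = (u, v) = (u, \partial_t u)$ lies in the space $\mathsf X_p$ of pairs such that $u_j \in W^{1, p}([0, L_j], \mathbb C)$ and $v_j \in L^p([0, L_j], \mathbb C)$ for every $j$, with $u$ continuous at the vertices and zero on $\mathcal V_{\mathrm u}$. Its norm $\norm{U}_p$ is the $\ell^p$ norm of the $2N$ numbers $\lVert u_j^\prime\rVert_{L^p}$, $\norm{v_j}_{L^p}$. Solutions are understood in the sense of Definition \ref{DefiSol} below.

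\begin{definition}
Let $\mathcal D$ be a set of dampings. The family $\Sigma(\mathcal G, L, \mathcal D)$ is \emph{exponentially stable} in $\mathsf X_p$ if there are $K, \gamma > 0$ such that, for all $\eta \in \mathcal D$, all solutions of $\Sigma(\mathcal G, L, \eta)$ in $\mathsf X_p$ satisfy
\begin{equation}
\label{EqDecay}
\norm{U(t)}_p \leq K e^{-\gamma t} \norm{U(0)}_p, \qquad t \geq 0.
\end{equation}
\end{definition}

\section{Difference inequalities}
\label{SecDiff}

The next lemma turns a Euclidean contraction into decay in every $L^p$.

\begin{lemma}
\label{LemmLattice}
Let $\Lambda \in (\mathbb R_+^\ast)^m$ and $\theta \in (0, 1)$. Let $y: \mathbb R \to \mathbb C^m$ be measurable, zero on $(-\infty, -\Lambda_{\max})$, and such that
\[
\abs{y(t)}^2 \leq \theta^2 \sum_{a=1}^m \abs{y_a(t - \Lambda_a)}^2, \qquad t \geq 0.
\]
Set $y^0 = y \mathbf 1_{(-\infty, 0)}$. If $\gamma \geq 0$ and $\kappa = \theta e^{\gamma \Lambda_{\max}} < 1$, then, for every $p \in [1, +\infty]$,
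\[
\norm{t \mapsto e^{\gamma t} y(t)}_{L^p(\mathbb R)} \leq (1 - \kappa)^{-m} \norm{y^0}_{L^p(\mathbb R)}.
\]
\end{lemma}

\begin{proof}
For every $s \in \mathbb R$, one has $\abs{y(s)}^2 \leq \lvert y^0(s)\rvert^2 + \theta^2 \sum_a \abs{y_a(s - \Lambda_a)}^2$. Fix $t \in \mathbb R$, take $s = t - \Lambda \cdot \mathbf n$, multiply by $\theta^{2\abs{\mathbf n}_1}$, and sum over $\mathbf n \in \mathbb N^m$. Only finitely many terms are nonzero. For each $a$, adding $1$ to the $a$-th entry maps $\mathbb N^m$ injectively into $\mathbb N^m \setminus \{0\}$, so that
\begin{multline*}
\sum_{\mathbf n} \theta^{2\abs{\mathbf n}_1} \abs{y(t - \Lambda \cdot \mathbf n)}^2 \\
\leq \sum_{\mathbf n} \theta^{2\abs{\mathbf n}_1} \abs{y^0(t - \Lambda \cdot \mathbf n)}^2 + \sum_{a=1}^m \sum_{\mathbf n \neq 0} \theta^{2\abs{\mathbf n}_1} \abs{y_a(t - \Lambda \cdot \mathbf n)}^2.
\end{multline*}
The double sum cancels every term on the left except $\abs{y(t)}^2$. Taking square roots gives
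\[
\abs{y(t)} \leq \sum_{\mathbf n} \theta^{\abs{\mathbf n}_1} \abs{y^0(t - \Lambda \cdot \mathbf n)}.
\]
A nonzero term has $t < \Lambda \cdot \mathbf n \leq \Lambda_{\max} \abs{\mathbf n}_1$, hence $e^{\gamma t} \abs{y(t)} \leq \sum_{\mathbf n} \kappa^{\abs{\mathbf n}_1} \lvert y^0(t - \Lambda \cdot \mathbf n)\rvert$. We conclude by the triangle inequality in $L^p$, since $\sum_{\mathbf n} \kappa^{\abs{\mathbf n}_1} = (1 - \kappa)^{-m}$.
\end{proof}

\section{Wave propagation on networks}
\label{SecWave}

\subsection{Equivalence with a system of difference equations}

An \emph{arc} is an edge together with a direction. Let $\mathcal A$ be the set of the $2N$ arcs and $\mathcal A_q$ the set of those starting at $q$. For $a \in \mathcal A_q$, let $\bar a$ be the opposite arc and $L_a$ its length. We write $u_a, v_a$ for the state on the underlying edge as a function of the distance $x$ from $q$, so that $u_{\bar a}(x) = u_a(L_a - x)$ and $v_{\bar a}(x) = v_a(L_a - x)$.

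D'Alembert's decomposition attaches to each arc a function $f_a: [-L_a, +\infty) \to \mathbb C$ such that
\begin{equation}
\label{EqDAlembert}
(v_a - \partial_x u_a)(t, x) = f_a(t - x), \qquad (v_a + \partial_x u_a)(t, x) = g_a(t + x),
\end{equation}
where
\[
g_a(t) = f_{\bar a}(t - L_a).
\]
The second identity in \eqref{EqDAlembert} is the first one written for $\bar a$. For $a \in \mathcal A_q$, the velocity at $q$ is thus $(f_a + g_a)/2$ and the normal derivative is $(f_a - g_a)/2$. Denoting by $\nu_q$ the common velocity of the edges at $q$, the vertex conditions of \eqref{SystWave} become
\begin{equation}
\label{EqVertex}
f_a + g_a = 2 \nu_q \quad (a \in \mathcal A_q), \qquad
\nu_q =
\left\{
\begin{aligned}
& \frac{1}{n_q} \sum_{b \in \mathcal A_q} g_b, & & \text{if $q$ is interior}, \\
& \frac{\eta_q}{1 + \eta_q} g_a, & & \text{if $q$ is exterior}.
\end{aligned}
\right.
\end{equation}

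\begin{definition}
\label{DefiSol}
A map $U = (u, v): \mathbb R_+ \to \mathsf X_p$ is a \emph{solution} of $\Sigma(\mathcal G, L, \eta)$ if there are functions $f_a$ such that, for every $t \geq 0$, \eqref{EqVertex} holds and \eqref{EqDAlembert} holds for almost every $x$.
\end{definition}

This is the notion of solution of \cite[Section 5.2]{Chitour2016}: if $a$ is the edge $j$ with its reference orientation, the unknowns $f_{2j-1}(t, x)$ and $f_{2j}(t, x)$ of that paper are $f_{\bar a}(t - x)$ and $-f_a(t - x)$. By \eqref{EqDAlembert} and the triangle inequality,
\begin{equation}
\label{EqNorms}
\norm{U(t)}_p \leq \sum_{a \in \mathcal A} \norm{f_a}_{L^p(t - L_a, t)} \leq 4N \norm{U(t)}_p.
\end{equation}

\subsection{Existence of solutions}

\begin{proposition}
For every damping $\eta$ and every $U_0 = (u^0, v^0) \in \mathsf X_p$, there is a unique solution with $U(0) = U_0$.
\end{proposition}

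\begin{proof}
At $t = 0$, \eqref{EqDAlembert} prescribes $f_a$ on $[-L_a, 0)$. Equation \eqref{EqVertex} gives $f_a(t)$ as a combination, with bounded coefficients, of the values $f_b(t - L_b)$. It therefore determines the $f_a$, locally in $L^p$, by steps of length $L_{\min}$. Modifying $U_0$ or $\eta$ on a null set only affects them on a null set. They determine $v$ and $\partial_x u$, and hence $u$, which vanishes on $\mathcal V_{\mathrm u}$. For existence, set $v_a(t, x) = \frac12 (f_a(t - x) + g_a(t + x))$ and
\[
u_a(t, x) = u_a^0(x) + \frac12 \int_{-x}^{t - x} f_a(s)\, ds + \frac12 \int_x^{t + x} g_a(s)\, ds.
\]
The formulas for $a$ and $\bar a$ agree, and differentiation in $x$ gives \eqref{EqDAlembert}. For $a \in \mathcal A_q$, the value $u_a(t, 0) = u^0(q) + \int_0^t \nu_q$ depends only on $q$ and is zero if $q \in \mathcal V_{\mathrm u}$. Hence $U(t) \in \mathsf X_p$.
\end{proof}

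\subsection{Stability of solutions}

We first construct the weights announced in \eqref{IntroContraction}.

\begin{proposition}
\label{PropWeights}
Assume that $\mathcal G$ is a tree, that $\mathcal V_{\mathrm u} = \{o\}$, and that, for some $c \in (0, 1]$, one has $2\eta_q(t)/(1 + \eta_q(t)^2) \geq c$ for all $q \in \mathcal V_{\mathrm d}$ and $t \geq 0$. Set $\varepsilon = c (2N)^{-N}$. Then there are constants $w_a \in [1/2, 3/2]$ such that every solution satisfies
\[
\sum_{a \in \mathcal A} w_a \abs{f_a(t)}^2 \leq \left(1 - \frac{\varepsilon}{2}\right) \sum_{a \in \mathcal A} w_a \abs{f_a(t - L_a)}^2, \qquad t \geq 0.
\]
\end{proposition}

\begin{proof}
Let $h(a) \in \llbracket 0, N - 1 \rrbracket$ be the number of edges separating the edge of $a$ from $o$. Set
\[
w_a = 1 + m_a, \qquad m_a = \pm \varepsilon (2N)^{h(a)},
\]
with the sign $+$ when $a$ points towards $o$ and $-$ otherwise. Then $m_{\bar a} = -m_a$ and $\varepsilon \leq \abs{m_a} \leq c/2$. Fix $t \geq 0$ and put $E_a = \abs{f_a}^2 + \abs{g_a}^2$, all functions being evaluated at $t$. Since $f_a(t - L_a) = g_{\bar a}(t)$,
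\[
\sum_{a} w_a \left(\abs{f_a(t)}^2 - \abs{f_a(t - L_a)}^2\right) = \sum_{q \in \mathcal V} S_q, \qquad
S_q = \sum_{a \in \mathcal A_q} \left(\abs{f_a}^2 - \abs{g_a}^2 + m_a E_a\right).
\]
It suffices to show that
\begin{equation}
\label{EqSq}
S_q \leq -\varepsilon \sum_{a \in \mathcal A_q} E_a, \qquad q \in \mathcal V,
\end{equation}
because $\sum_a E_a \geq \sum_a \abs{g_a}^2 \geq \frac12 \sum_a w_a \abs{f_a(t - L_a)}^2$.

If $q$ is exterior and $\mathcal A_q = \{a\}$, then $f_a = \frac{\eta_q - 1}{\eta_q + 1} g_a$, so that
\[
S_q = \left(m_a - \frac{2\eta_q}{1 + \eta_q^2}\right) E_a.
\]
The factor in front of $E_a$ equals $-\varepsilon$ if $q = o$, and is at most $-c/2 \leq -\varepsilon$ otherwise.

If $q$ is interior, \eqref{EqVertex} gives $f_a + g_a = 2\nu_q$ for $a \in \mathcal A_q$ and $\sum_{a \in \mathcal A_q} (f_a - g_a) = 0$. Hence
\[
\sum_{a \in \mathcal A_q} \left(\abs{f_a}^2 - \abs{g_a}^2\right) = 0, \qquad E_a = 2\abs{\nu_q}^2 + \tfrac12 \abs{f_a - g_a}^2.
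\]
Exactly one arc $b \in \mathcal A_q$ points towards $o$. The other arcs $a \in \mathcal A_q$, whose number is between $1$ and $N - 1$, have $m_a = -2N m_b$. Applying the Cauchy--Schwarz inequality to $f_b - g_b = -\sum_{a \neq b} (f_a - g_a)$, we get $E_b \leq (N - 1) \sum_{a \neq b} E_a$. Therefore
\[
S_q = m_b \Bigl(E_b - 2N \sum_{a \neq b} E_a\Bigr) \leq -m_b \Bigl(E_b + 2 \sum_{a \neq b} E_a\Bigr),
\]
and \eqref{EqSq} follows from $m_b \geq \varepsilon$.
\end{proof}

For the converse, we only need constant dampings and a bound which does not involve $p$.

\begin{proposition}
\label{PropPath}
Let $\mathfrak D \subset (\mathbb R_+)^d$ be nonempty. Assume that there is $C > 0$ such that, for every constant damping $\eta \in \mathfrak D$ and every $U_0 \in \mathsf X_\infty$,
\begin{equation}
\label{EqIntegrable}
\int_{-L_a}^{+\infty} \abs{f_a(t)} dt \leq C \norm{U_0}_\infty, \qquad a \in \mathcal A.
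\end{equation}
Then $\mathcal G$ is a tree, $\#\mathcal V_{\mathrm u} = 1$, and $\inf_{\eta \in \mathfrak D} \eta_q > 0$ for every $q \in \mathcal V_{\mathrm d}$.
\end{proposition}

\begin{proof}
Otherwise, there is a path $q_0, \dotsc, q_n$, with $n \geq 1$ and distinct edges, which either is a cycle or joins $q_0 \in \mathcal V_{\mathrm u}$ to another exterior vertex $q_n$ with $\inf_{\eta \in \mathfrak D} \eta_{q_n} = 0$. Fix $\delta > 0$ and a constant damping $\eta \in \mathfrak D$, chosen in the second case so that $\eta_{q_n} \leq \delta$.

Let $a_i$ be the arc from $q_{i-1}$ to $q_i$, $\ell_i$ its length, and $z_i = f_{\bar a_i} - f_{a_i}$. By \eqref{EqVertex},
\[
2\nu_{q_i}(t) = f_{\bar a_i}(t) + f_{a_i}(t - \ell_i), \qquad 2\nu_{q_{i-1}}(t) = f_{a_i}(t) + f_{\bar a_i}(t - \ell_i).
\]
Subtracting and summing over $i$, we obtain
\begin{equation}
\label{EqTelescope}
\sum_{i=1}^n \bigl(z_i(t) - z_i(t - \ell_i)\bigr) = r(t), \qquad t \geq 0,
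\end{equation}
where $r = 2(\nu_{q_n} - \nu_{q_0})$. For a cycle $r = 0$, and in both cases $\abs{r(t)} \leq 2\delta \abs{f_{a_n}(t - \ell_n)}$.

Choose $k > 0$ such that $k \ell_1 \in 2\pi\mathbb Z$ and every $k \ell_i$ is within $\delta$ of $2\pi\mathbb Z$. This is Dirichlet's approximation theorem: two terms of the sequence $(2\pi s \ell_i/\ell_1)_{i=1}^n$, $s \in \mathbb N$, are $\delta$-close in the compact torus $(\mathbb R/2\pi\mathbb Z)^n$, and one takes their difference.

Take $u^0 = 0$, $v^0_{a_1}(x) = \sin kx$, and $v^0 = 0$ on the other edges. Then $\norm{U_0}_\infty = 1$ and, by \eqref{EqDAlembert}, $z_1(t) = 2\sin kt$ on $(-\ell_1, 0)$, while $z_i = 0$ on $(-\ell_i, 0)$ for $i \geq 2$. We multiply \eqref{EqTelescope} by $\sin kt$ and integrate over $\mathbb R_+$, as allowed by \eqref{EqIntegrable}. This gives
\begin{align*}
\ell_1 & = \sum_{i=1}^n \int_{-\ell_i}^0 z_i(t) \sin kt \, dt \\
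& = \sum_{i=1}^n \int_{-\ell_i}^{+\infty} z_i(t) \bigl(\sin kt - \sin k(t + \ell_i)\bigr) dt - \int_0^{+\infty} r(t) \sin kt \, dt.
\end{align*}
The difference of sines is at most $\delta$ in modulus, so \eqref{EqIntegrable} yields $\ell_1 \leq 2(n + 1) C \delta$. This is false for $\delta$ small.
\end{proof}

We can now prove the criterion of \cite[Section 5.3]{Chitour2016}.

\begin{theorem}
\label{TheoMain}
Let $(\mathcal G, L)$ be a network, $\mathfrak D \subset (\mathbb R_+)^d$ be nonempty and bounded, and $\mathcal D = L^\infty(\mathbb R, \mathfrak D)$. The following are equivalent:
\begin{enumerate}[label={\bf \roman*.}, ref={(\roman*)}]
\item\label{ItemSome} $\Sigma(\mathcal G, L, \mathcal D)$ is exponentially stable in $\mathsf X_p$ for some $p \in [1, +\infty]$;
\item\label{ItemAll} $\Sigma(\mathcal G, L, \mathcal D)$ is exponentially stable in $\mathsf X_p$ for every $p \in [1, +\infty]$;
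\item\label{ItemTree} $\mathcal G$ is a tree, $\#\mathcal V_{\mathrm u} = 1$, and $\overline{\mathfrak D} \subset (\mathbb R_+^\ast)^d$.
\end{enumerate}
In this case, \eqref{EqDecay} holds for every $p$ with a constant $K$ depending only on $N$ and $c$, and with
\[
\gamma = \frac{c}{8 (2N)^N L_{\max}}, \qquad \text{where } c = \inf_{\eta \in \mathfrak D} \min_{q \in \mathcal V_{\mathrm d}} \frac{2\eta_q}{1 + \eta_q^2}.
\]
\end{theorem}

\begin{proof}
Clearly \ref{ItemAll} implies \ref{ItemSome}. Assume \ref{ItemSome} and let $U_0 \in \mathsf X_\infty \subset \mathsf X_p$. By H\"older's inequality and \eqref{EqNorms},
\[
\int_{-L_a}^{+\infty} \abs{f_a(t)} dt \leq 4N L_a^{1 - 1/p} \sum_{i=0}^{+\infty} \norm{U(i L_a)}_p.
\]
Thus \eqref{EqDecay} implies \eqref{EqIntegrable}, and Proposition \ref{PropPath} gives \ref{ItemTree}.

Assume \ref{ItemTree}. Then $c > 0$, since $\overline{\mathfrak D}$ is a compact subset of $(\mathbb R_+^\ast)^d$. Let $\eta \in \mathcal D$, represented by a function with all its values in $\mathfrak D$, and let $\varepsilon$ and $w_a$ be given by Proposition \ref{PropWeights}. Set $y_a = \sqrt{w_a} f_a$, extended by zero for $t < -L_a$. As $1 - \varepsilon/2 \leq e^{-\varepsilon/2}$, Lemma \ref{LemmLattice} applies with
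\[
m = 2N, \qquad \Lambda_a = L_a, \qquad \theta = e^{-\varepsilon/4}, \qquad \gamma = \frac{\varepsilon}{8 L_{\max}}, \qquad \kappa = e^{-\varepsilon/8}.
\]
By \eqref{EqNorms}, $\lVert y^0 \rVert_{L^p} \leq 4\sqrt2 N \norm{U(0)}_p$ and
\begin{align*}
\norm{U(t)}_p & \leq 2\sqrt2 N e^{-\gamma (t - L_{\max})} \norm{s \mapsto e^{\gamma s} y(s)}_{L^p(\mathbb R)} \\
& \leq 16 N^2 e^{\varepsilon/8} (1 - \kappa)^{-2N} e^{-\gamma t} \norm{U(0)}_p.
\end{align*}
This proves \ref{ItemAll} and the last assertion.
\end{proof}

\begin{remark}
Condition \ref{ItemTree} involves neither $L$ nor $p$. For waves with bounded damping, the robustness with respect to these parameters, on which the proof in \cite{Chitour2016} relies, is therefore obtained here as a consequence. The results of that paper on general difference equations and transport systems are not reproved by our argument.
\end{remark}

\end{document}
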